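\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tight Bounds for Hop-Spanners of\\ Semi-Algebraic Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, Chan, Huang, Smorodinsky and T\'oth showed that a semi-algebraic graph of dimension $D$ has a 3-hop spanner of size $O(n^{\frac32-\frac1{2(2D-1)}+\eps})$, and that the same bound holds with 2 hops for fat objects. Their lower bound was $\Omega(n^{4/3})$. We show that in both problems the worst-case size is $\Theta(n^{\frac32-\frac1{2(2D-1)}})$, for every $D\ge2$. The lower bound comes from an explicit $K_{2,2}$-free configuration of points and hyperplanes in $\R^D$.

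We also improve the bounds for specific objects. For tetrahedra in $\R^3$ we raise the 3-hop lower bound from $\Omega(n^{4/3})$ to $\Omega(n^{7/5})$. For fat tetrahedra in $\R^3$ we reduce the 2-hop upper bound from $O(n^{10/7+\eps})$ to $O(n^{4/3+\eps})$, which is the optimal exponent. For balls in $\R^d$ we prove a 2-hop lower bound whose exponent tends to $3/2$ as $d$ grows.
\end{abstract}

\section{Introduction}

A \emph{$t$-hop spanner} of a graph $G$ is a spanning subgraph in which the endpoints of every edge of $G$ are joined by a path with at most $t$ edges. Its \emph{size} is its number of edges. Every $n$-vertex graph has a 3-hop spanner of size $O(n^{3/2})$~\cite{ADDJS}, and incidence graphs of finite projective planes attain this bound. With 2 hops, $\Omega(n^2)$ edges may be needed. We study how much can be saved when $G$ is the \emph{intersection graph} of a family of objects in $\R^d$, where two objects are adjacent if they have a common point.

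We use the setting of Bhore, Chan, Huang, Smorodinsky and T\'oth~\cite{BCHST}. A bipartite graph $G=(U\cup V,E)$ is \emph{semi-algebraic of dimension $D$} if there are points $p_1(u),\dots,p_\ell(u)\in\R^D$ for $u\in U$, semi-algebraic sets $S_1(v),\dots,S_\ell(v)\subseteq\R^D$ of constant description complexity for $v\in V$, and a Boolean formula $\Phi$, such that
\[
uv\in E\iff\Phi\big([p_1(u)\in S_1(v)],\dots,[p_\ell(u)\in S_\ell(v)]\big).
\]
A family of objects has \emph{parameter $D$} if the bipartite intersection graph between two copies of the family is of this form. A family is \emph{fat} if, for every axis-aligned cube, the objects that meet the cube and have diameter at least its side length can be pierced by $O(1)$ points. Implied constants may depend on $d$, $D$, $\ell$, the description complexity and the fatness. The notation $O^*$ also hides a factor $n^\eps$, for any fixed $\eps>0$. We write
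\[
\alpha(D)=\frac{3D-2}{2D-1}=\frac32-\frac1{2(2D-1)},
\qquad\text{so that}\qquad
\alpha(2)=\tfrac43,\quad\alpha(3)=\tfrac75,\quad\alpha(4)=\tfrac{10}7.
\]

\paragraph{Previous work on spanners in intersection graphs.}
Conroy and T\'oth~\cite{CT} and Chan and Huang~\cite{CH} found 2- and 3-hop spanners of near-linear size for many planar families, and 3-hop spanners of size $O(n\log n)$ for fat objects. Bhore et al.~\cite{BCHST} treated 2 hops, and non-fat objects, in higher dimensions. Their main results are a 3-hop spanner of size $O^*(n^{\alpha(D)})$ for semi-algebraic graphs of dimension $D$, and a 2-hop spanner of that size for fat objects with parameter $D$ \cite[Theorems~2.7 and~3.6]{BCHST}. Their best lower bound, $\Omega(n^{4/3})$, is derived from point-line incidences. They asked for lower bounds for simplices and balls with exponents approaching $3/2$ \cite[Remark~5.5]{BCHST}.

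\paragraph{Previous work on incidences.}
The exponent $\alpha(D)$ also occurs in the upper bound of Fox et al.~\cite{FPSSZ} for $K_{2,t}$-free incidence graphs of points and varieties in $\R^D$. Dense point-hyperplane configurations with no large biclique were constructed by Brass and Knauer~\cite{BK}, who obtained $\Omega(n^{7/5})$ incidences in $\R^3$, and by Sheffer~\cite{She} and Balko, Cibulka and Valtr~\cite{BCV}. The bound of Fox et al.\ is known to be tight up to a factor $n^\eps$ when $t$ is a sufficiently large constant; see Do and Sheffer~\cite[Section~4]{DS}. Such configurations could replace ours in the 2-hop lower bounds below, up to that factor. For 3 hops we need $t=2$, because an edge that lies on a 4-cycle can be bypassed. We know of no earlier $K_{2,2}$-free semi-algebraic graphs with $\omega(n^{4/3})$ edges.

\subsection{New results}

Our main result determines the worst-case size in both problems up to a constant factor.

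\begin{theorem}\label{thm:main}
Fix $D\ge2$. In each of the following cases there is a spanner of size $O(n^{\alpha(D)})$, and there are instances in which every spanner has size $\Omega(n^{\alpha(D)})$:
\begin{enumerate}
\item[(i)] 3-hop spanners of $n$-vertex semi-algebraic graphs of dimension $D$;
\item[(ii)] 3-hop spanners of intersection graphs of $n$ objects in $\R^d$ with parameter $D$;
\item[(iii)] 2-hop spanners of intersection graphs of $n$ fat objects in $\R^d$ with parameter $D$.
\end{enumerate}
In (ii) and (iii), the upper bound holds for every fixed $d$, and the lower bound for every $d\ge D+1$.
\end{theorem}

The assumption $D\ge2$ is needed: point-box incidence graphs have dimension $1$ and can require superlinear 3-hop spanners \cite[Lemma~5.3(f)]{BCHST}.

For the lower bound, we lift the affine plane over $\mathbb F_p$ to integer points and hyperplanes in $\R^D$, at the price of multiplying the number of vertices by $O(p^{1/(D-1)})$. For the upper bound, we keep the plan of~\cite{BCHST}, which is to partition until the subproblems are lop-sided. The difference is that we treat all $\ell$ predicates at once, in a recursion of constant depth.

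Table~\ref{tab:results} lists our results for specific objects. They answer the question about simplices and balls mentioned above, and they determine the exponent for fat tetrahedra. The bound for fat convex bodies answers Open Problem~2 of~\cite{BCHST} in the negative. Gaps remain for arbitrary tetrahedra and for balls; see Section~\ref{sec:open}.

\begin{table}[t]\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
Hops & Objects & Dimension & Bounds in \cite{BCHST} & New bounds\\\hline
2 & fat convex bodies & $d\ge2$ & $O(n^{3/2})$ & $\Theta(n^{3/2})$\\
 & fat, parameter $D$ & $d\ge D+1$ & $\Omega(n^{4/3})$, $O^*(n^{\alpha(D)})$ & $\Theta(n^{\alpha(D)})$\\
 & fat simplices & $3$ & $\Omega(n^{4/3})$, $O^*(n^{10/7})$ & $O^*(n^{4/3})$\\
 & & $d\ge4$ & $\Omega(n^{4/3})$ & $\Omega(n^{\alpha(d-1)})$\\
 & balls & $d\ge3$ & $O^*(n^{\alpha(\down{d/2}+1)})$ & $O(n^{\alpha(\down{d/2}+1)})$\\
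 & & $4$ & & $\Omega(n^{4/3})$\\
 & & $d\ge8$ & $\Omega(n^{4/3})$ & $\Omega(n^{7/5})$, $\Omega(n^{3/2-O(1/\sqrt d)})$\\\hline
3 & parameter $D$ & $d\ge D+1$ & $\Omega(n^{4/3})$, $O^*(n^{\alpha(D)})$ & $\Theta(n^{\alpha(D)})$\\
 & simplices & $3$ & $\Omega(n^{4/3})$, $O^*(n^{10/7})$ & $\Omega(n^{7/5})$, $O(n^{10/7})$\\
 & & odd $d\ge5$ & $\Omega(n^{4/3})$ & $\Omega(n^{\alpha(d)})$\\\hline
\end{tabular}
\caption{Old and new bounds, where $\alpha(D)=\frac32-\frac1{2(2D-1)}$. The bodies in the first row may have arbitrary complexity.}
\label{tab:results}
\end{table}

\section{Upper Bounds for 3 Hops}\label{sec:3hop}

We bound a single quantity that controls both kinds of spanner. Let $G=(U\cup V,E)$ be bipartite. A \emph{relay} for $G$ consists of a set $F$ of pairs of vertices of $U$ and a set $H\subseteq E$, such that for every $uv\in E\setminus H$ (with $u\in U$) some $u'\in U$ satisfies $uu'\in F$ and $u'v\in H$. Let $\sigma(G)$ be the minimum of $|F|+|H|$ over all relays. Part~(c) below abstracts the arguments of \cite[Lemma~2.1 and Theorem~2.11]{BCHST}.

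\begin{lemma}\label{lem:relay}
Let $G=(U\cup V,E)$ be a bipartite graph.
\begin{enumerate}
\item[(a)] $G$ has a 3-hop spanner of size at most $2\sigma(G)$.
\item[(b)] If subgraphs $G_1,G_2,\dots$ of $G$ cover $E$, then $\sigma(G)\le\sum_i\sigma(G_i)$.
\item[(c)] If every non-isolated $v\in V$ has a neighbor in $R\subseteq U$, then $\sigma(G)\le|R||U|+|V|$. In particular, $\sigma(G)\le|U|^2+|V|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $H$ together with one 2-hop path for each pair in $F$ that has a common neighbor. For (b), take the union of the relays. For (c), let $F$ consist of all pairs that meet $R$, and let $H$ contain one edge from each non-isolated $v\in V$ to $R$.
\end{proof}

Call $G$ \emph{$k$-splittable}, with constant $c\ge k$, if for every nonempty $W\subseteq U$ and every real $\rho>1$ there are a set $R\subseteq W$ and a family $\cP$ of subsets of $W$ such that
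\begin{enumerate}
\item[(S1)] $|R|\le c\rho^c$, $\ \sum_{P\in\cP}|P|\le c|W|$, and $|P|\le c|W|/\rho^k$ for all $P\in\cP$;
\item[(S2)] if $v\in V$ has no neighbor in $R$, then its neighbors in $W$ can be covered by at most $c\rho^{k-1}$ members of $\cP$.
\end{enumerate}
This property passes to induced subgraphs. It has to be checked only when $\rho^k<|W|$, since otherwise we can take $R=W$ and $\cP=\emptyset$.

\begin{lemma}\label{lem:split}
Fix $k\ge2$, $c$ and $\eps>0$. If $G$ is $k$-splittable with constant $c$, and $|U|=m$ and $|V|=n$, then
\[
\sigma(G)=O\big(m^{\frac{2k-2}{2k-1}}n^{\frac k{2k-1}}+m^{1+\eps}+n\big).
\]
In particular, $\sigma(G)=O((m+n)^{\alpha(k)})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relay}(c) we may assume that $m^2>n\ge1$. Put
\[
r=(m^2/n)^{1/(2k-1)},\qquad K=\up{c/\eps},\qquad\rho=r^{1/K}.
\]
Then $1<r\le m$, and so $\rho>1$ and $\rho^c\le m^\eps$.

We build a tree of depth at most $K$. Its nodes are pairs $(W,Y)$ with $W\subseteq U$ and $Y\subseteq V$, and its root is $(U,V)$. At a node $(W,Y)$ of depth less than $K$, take $R$ and $\cP$ for $W$ and $\rho$. The edges between $W$ and those vertices of $Y$ that have a neighbor in $R$ are handled by Lemma~\ref{lem:relay}(c), at cost at most $cm^\eps|W|+|Y|$. Every other $v\in Y$ selects members of $\cP$ as in (S2). Each nonempty $P\in\cP$ gives a child $(P,Y_P)$, where $Y_P$ is the set of vertices that selected $P$. Thus every edge between $W$ and $Y$ is handled at the node or passed to a child. A node of depth $K$ is handled at cost $|W|^2+|Y|$.

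By induction, the nodes of depth $i$ satisfy
\[
\max|W|\le c^im/\rho^{ki},\qquad\sum|W|\le c^im,\qquad\sum|Y|\le c^in\rho^{(k-1)i}.
\]
Since $K$ is constant, the nodes of depth less than $K$ cost $O(m^{1+\eps}+nr^{k-1})$ in total, and those of depth $K$ cost $O(m^2/r^k+nr^{k-1})$. Both $m^2/r^k$ and $nr^{k-1}$ equal $m^{\frac{2k-2}{2k-1}}n^{\frac k{2k-1}}$, so Lemma~\ref{lem:relay}(b) gives the first bound. For the second, take $\eps=1/3$.
\end{proof}

\subsection{Semi-algebraic graphs}

The parameter $\rho$ above is not constant, so we need polynomial partitions of large degree with no loss. The following statement combines Theorem~2.1, Lemma~2.3 and the case $k=1$ of Lemma~2.4 of Tidor and Yu~\cite{TY}.\footnote{In their notation, $\rho=A$, the groups are indexed by $V\in\mathcal V$, and the two numbers attached to $V\in\mathcal V_i$ are $A^i\prod_j\deg Q_j^{(V)}$ and $|P_V|$.}

\begin{theorem}[Tidor and Yu~\cite{TY}]\label{thm:TY}
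For every $\rho\ge1$, a set of $m$ points in $\R^D$ can be partitioned into cells, and the cells divided into groups, as follows. There are numbers $w_j$ and $m_j$ with $\sum_jw_j=O(\rho^D)$ and $\sum_jm_j=O(m)$. The $j$-th group has $O(w_j)$ cells, each with $O(m_j/w_j)$ points. Every real polynomial $g$ has constant sign on all but $O(\deg(g)\,w_j/\rho)$ cells of the $j$-th group.
\end{theorem}

\begin{corollary}\label{cor:atoms}
Let $G=(U\cup V,E)$ be semi-algebraic of dimension $D$, let $W\subseteq U$, and let $1<\rho^D<|W|$. There are a partition of $W$ into $O(\rho^{D\ell})$ sets, called \emph{atoms}, a family $\cP$ of subsets of $W$, and subfamilies $\cP_v\subseteq\cP$ for $v\in V$, such that
\begin{enumerate}
\item[(a)] $\sum_{P\in\cP}|P|\le\ell|W|$, $\ |P|\le2|W|/\rho^D$ for all $P\in\cP$, and $|\cP_v|=O(\rho^{D-1})$ for all $v$;
\item[(b)] for every edge $uv$ with $u\in W$, either $u$ lies in a member of $\cP_v$, or $v$ is adjacent to the whole atom containing $u$.
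\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that each map $p_i$ is injective. Indeed, in the descriptions of the sets $S_i(v)$, replace each inequality $g>0$ by $g>\eta$ and each $g\ge0$ by $g>-\eta$. For small $\eta>0$ this preserves all memberships and makes them stable, so the points can be perturbed.

Fix $i$ and apply Theorem~\ref{thm:TY} to $p_i(W)$. There are $O(\rho^D)$ cells. Say that $v$ \emph{crosses} a set of points if $S_i(v)$ contains some but not all of them. In that case one of the polynomials describing $S_i(v)$ has non-constant sign on the set. Hence $v$ crosses $O(\sum_jw_j/\rho)=O(\rho^{D-1})$ cells, and the number of points in these cells is
\[
O\Big(\sum_j\frac{w_j}\rho\cdot\frac{m_j}{w_j}\Big)=O(|W|/\rho).
\]
Cut each cell into pieces of size $\up{|W|/\rho^D}$ and at most one smaller piece. This gives a partition $\Pi_i$ of $W$ into $O(\rho^D)$ pieces. By the two bounds above, $v$ crosses $O(\rho^{D-1})$ of them.

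Let $\cP=\Pi_1\cup\dots\cup\Pi_\ell$, let $\cP_v$ consist of the pieces crossed by $v$, and let the atoms be the classes of the common refinement of $\Pi_1,\dots,\Pi_\ell$. Then (a) holds. If $u$ lies in no member of $\cP_v$, then all $\ell$ predicates $[p_i(\cdot)\in S_i(v)]$ are constant on the atom of $u$, which proves (b).
\end{proof}

\begin{theorem}\label{thm:semialg}
Every semi-algebraic graph $G$ of dimension $D\ge2$ is $D$-splittable. Hence, if $G$ has $n$ vertices, then $\sigma(G)=O(n^{\alpha(D)})$ and $G$ has a 3-hop spanner of size $O(n^{\alpha(D)})$.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:atoms}, and let $R$ contain one vertex of each atom. Then (S1) holds for a large constant $c$. A vertex $v$ with no neighbor in $R$ is not adjacent to a whole atom, so $\cP_v$ covers its neighbors in $W$. This is (S2). Now use Lemmas~\ref{lem:split} and~\ref{lem:relay}(a).
\end{proof}

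This is the upper bound in Theorem~\ref{thm:main}(i). The bound in (ii) follows by taking two copies of the family and then identifying them. Tetrahedra in $\R^3$ have parameter $4$ \cite[proof of Corollary~2.8]{BCHST}, so their intersection graphs have 3-hop spanners of size $O(n^{10/7})$.

\subsection{Point-halfspace incidence graphs}

\begin{theorem}\label{thm:halfspace}
Let $D\ge4$ and $k=\down{D/2}$. Every incidence graph $G$ between a set $U$ of points and a set $V$ of halfspaces in $\R^D$ is $k$-splittable. Hence, if $G$ has $n$ vertices, then $\sigma(G)=O(n^{\alpha(k)})$ and $G$ has a 3-hop spanner of size $O(n^{\alpha(k)})$.
\end{theorem}
\begin{proof}
Coinciding points can be separated as before. Let $W\subseteq U$ and $r=\rho^k$, with $1<r<|W|$. Matou\v sek's shallow partition theorem~\cite{Mat} gives a partition $\cP$ of $W$ into $O(r)$ classes, each of size at most $2|W|/r$, such that every halfspace containing at most $|W|/r$ points of $W$ crosses $O(r^{1-1/k})=O(\rho^{k-1})$ classes. Let $R$ consist of one point of each class and a $(1/r)$-net of $W$ for halfspaces~\cite{HW}, so that $|R|=O(r^2)$. A halfspace that misses $R$ contains at most $|W|/r$ points of $W$, and it crosses every class that it meets. Thus (S1) and (S2) hold.
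\end{proof}

\section{Upper Bounds for 2 Hops}\label{sec:2hop}

For families $U$ and $V$ of objects, let $G[U,V]$ denote their bipartite intersection graph. If the objects in $U$ have a common point, then the pairs $F$ of a relay are themselves edges of the intersection graph. In that case $F\cup H$, together with a star on $U$, spans all edges of $G[U,V]$ and all edges inside $U$ within 2 hops.

\subsection{Intersection graphs of fat objects}

The next lemma restates, in terms of $\sigma$, the reduction in the proof of \cite[Theorem~3.5]{BCHST}, which adapts~\cite{CH}.

\begin{lemma}\label{lem:fat}
Let $\cF$ be a family of $n$ fat objects in $\R^d$, and fix $\beta>1$. Suppose that $\sigma(G[U,V])=O((|U|+|V|)^\beta)$ for all disjoint $U,V\subseteq\cF$ such that the objects in $U$ have a common point. Then the intersection graph of $\cF$ has a 2-hop spanner of size $O(n^\beta)$.
\end{lemma}
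\begin{proof}
The cited proof uses shifted quadtrees to find $O(1)$ subfamilies of $\cF$ with two properties. First, any two objects belong to a common subfamily. Second, any set of $N$ objects from one subfamily can be split into $\cF_0,\cF_1,\cF_2$, where $O(1)$ points pierce $\cF_0$, no object of $\cF_1$ meets an object of $\cF_2$, and $|\cF_1|,|\cF_2|\le\gamma N$ for $\gamma=2^d/(2^d+1)$.

For each piercing point, let $U$ consist of those of the $N$ objects that contain it, and let $V$ consist of the rest. Add an optimal relay for $G[U,V]$ and a star on $U$. This spans all edges incident to $\cF_0$ at cost $O(N^\beta)$. Then recurse on $\cF_1$ and $\cF_2$. Since $|\cF_1|^\beta+|\cF_2|^\beta\le\gamma^{\beta-1}N^\beta$, the costs of the levels decrease geometrically.
\end{proof}

Lemma~\ref{lem:fat} and Theorem~\ref{thm:semialg} give the upper bound in Theorem~\ref{thm:main}(iii). For balls we obtain the following.

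\begin{corollary}\label{cor:balls}
For $d\ge3$, the intersection graph of $n$ balls in $\R^d$ has a 2-hop spanner of size $O(n^{\alpha(\down{d/2}+1)})$. For congruent balls the bound is $O(n^{\alpha(\up{d/2})})$.
\end{corollary}
\begin{proof}
Balls with centers $x,a$ and radii $y,b$ meet if and only if $|x-a|^2\le(y+b)^2$. This is a linear inequality in $(x,y,|x|^2-y^2)\in\R^{d+2}$, and for congruent balls the coordinate $y$ can be dropped. Apply Theorem~\ref{thm:halfspace} and Lemma~\ref{lem:fat}.
\end{proof}

\subsection{Improvement for fat convex polytopes in three dimensions}

The common point in Lemma~\ref{lem:fat} also simplifies the intersection predicate. We will reduce the predicate to several planar conditions and a single halfspace condition in $\R^5$. Predicates of this shape are familiar from work on lines in space and ray shooting~\cite{CEGSS,ABG}.

\begin{lemma}\label{lem:twolevel}
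Let $G_1$ and $G_2$ be bipartite graphs with the same sides $U$ and $V$, where $|U|,|V|\le n$. If $G_1$ is semi-algebraic of dimension $2$ and $G_2$ is $2$-splittable, then $\sigma(G_1\cap G_2)=O^*(n^{4/3})$.
\end{lemma}
\begin{proof}
Fix an integer $K\ge2$ and put $\rho=n^{1/(3K)}$. We build a tree of pairs $(W,Y)$ with root $(U,V)$. A node is a leaf if it has depth $K$ or if $|W|\le\rho^2$. At any other node, apply Corollary~\ref{cor:atoms} to $G_1$ and $W$, and create a child $(P,\{v\in Y:P\in\cP_v\})$ for each $P\in\cP$. The nodes of depth $i$ satisfy
\[
\max|W|=O(n/\rho^{2i}),\qquad\sum|W|=O(n),\qquad\sum|Y|=O(n\rho^i)=O(n^{4/3}).
\]
Every leaf has $|W|=O(n^{1/3})$. By Lemma~\ref{lem:relay}(c), the leaves cost $O(n^{4/3})$ in total.

Consider an inner node $(W,Y)$. For an atom $A$, let $Y_A$ be the set of vertices of $Y$ that are adjacent in $G_1$ to all of $A$. Every edge that is not passed to a child joins some $A$ to $Y_A$. On $A\cup Y_A$, the graph $G_1\cap G_2$ coincides with $G_2$. By Lemma~\ref{lem:split}, the node therefore costs
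\[
O(\rho^{2\ell})\cdot\big((|W||Y|)^{2/3}+|W|^{4/3}+|Y|\big).
\]
Over the nodes of depth $i$, the last two terms sum to $O(n^{4/3})$. So does the first, by H\"older's inequality:
\[
\sum(|W||Y|)^{2/3}\le\Big(\sum|W|^2\Big)^{1/3}\Big(\sum|Y|\Big)^{2/3}
=O\big((n^2/\rho^{2i})^{1/3}(n\rho^i)^{2/3}\big)=O(n^{4/3}).
\]
The total cost is $O(n^{4/3+2\ell/(3K)})$, and $K$ is arbitrary.
\end{proof}

\begin{theorem}\label{thm:polytopes}
The intersection graph of $n$ fat convex polytopes in $\R^3$, each with $O(1)$ vertices, has a 2-hop spanner of size $O^*(n^{4/3})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fat}, it suffices to show that $\sigma(G[U,V])=O^*(n^{4/3})$ when $|U|,|V|\le n$ and all polytopes in $U$ contain the origin.

Replace each polytope by its Minkowski sum with a tiny cube centered at the origin. The graph does not change, intersecting polytopes now have overlapping interiors, and the origin is interior to every $u\in U$. These properties survive small perturbations. We may thus assume that each polytope is the convex hull of a list of $s=O(1)$ points, and that among all listed points, any three are linearly independent and any four are affinely independent.

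Let $u=\conv(a_1,\dots,a_s)\in U$ and $v=\conv(b_1,\dots,b_s)\in V$. Since $0\in u$, the two polytopes meet if and only if the following linear program has value at most $1$:
\[
\text{minimize }\sum_i\lambda_i\quad\text{subject to}\quad
\sum_i\lambda_ia_i=\sum_j\mu_jb_j,\quad\sum_j\mu_j=1,\quad\lambda,\mu\ge0.
\]
There are four equations, so a basic optimal solution has at most four nonzero variables. By linear independence it has exactly four.

For index sets $I,J$ with $|I|+|J|=4$ and $J\ne\emptyset$, let $w_1,\dots,w_4$ be the points $a_i$ ($i\in I$) followed by the points $b_j$ ($j\in J$). Up to a positive factor, their nontrivial linear dependences $\sum_ic_iw_i=0$ are given by $c_i=\tau(-1)^i\det(w_j:j\ne i)$, where $\tau=\pm1$. Hence $u$ meets $v$ if and only if some triple $(I,J,\tau)$ satisfies
\begin{enumerate}
\item[(1)] $c_i<0$ for $i\le|I|$ and $c_i>0$ for $i>|I|$, and
\item[(2)] $c_1+c_2+c_3+c_4\ge0$.
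\end{enumerate}
There are $O(1)$ triples, so by Lemma~\ref{lem:relay}(b) we may fix one.

Each $c_i$ is, up to a fixed sign, a $3\times3$ determinant. Laplace expansion along the columns that come from $u$ writes it as $x(u)\cdot y(v)$, with nonzero vectors $x(u),y(v)\in\R^3$ (padded with zeros if needed). The sum in (2) is, up to a fixed sign, the $4\times4$ determinant with columns $(w_i,1)$. Its expansion has $\binom4{|I|}\le6$ terms, so it has the same form with nonzero vectors in $\R^6$.

For each of these five inner products, choose a generic linear functional $f$, and scale each $x(u)$ by a positive factor so that $f(x(u))=\pm1$. Split $U$ into at most $2^5$ classes according to these signs. Within a class, (1) is a conjunction of four point-halfplane conditions in $\R^2$, and (2) is one point-halfspace condition in $\R^5$. Thus (1) defines a semi-algebraic graph of dimension $2$, and by Theorem~\ref{thm:halfspace}, (2) defines a $2$-splittable graph. Lemma~\ref{lem:twolevel} completes the proof.
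\end{proof}

The exponent $4/3$ is optimal, already for congruent regular tetrahedra or congruent cubes \cite[Theorem~5.4(ii)]{BCHST}.

\section{Lower Bounds}\label{sec:lower}

Our lower bounds use the following criteria.

\begin{lemma}[{\cite[Observation~5.1 and Lemma~5.2]{BCHST}}]\label{lem:criteria}
Color the vertices of a graph $G$ red and blue, and suppose that the set $E'$ of red-blue edges contains no $K_{2,2}$. Then every 2-hop spanner of $G$ has at least $|E'|$ edges. If $G$ has no other edges, the same is true of every 3-hop spanner.
\end{lemma}

We now give the main construction. For $D=2$ it is essentially the point-line grid of Elekes~\cite{Ele}. In higher dimensions, we write an element of $\mathbb F_p$ with $D-1$ digits, so that multiplication modulo $p$ becomes an integer inner product whose value is not much larger than $p$. This digit decomposition is a standard device in lattice cryptography; see, e.g.,~\cite{BGV}.

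\begin{theorem}\label{thm:construction}
Fix $D\ge2$. For all positive integers $m\le n\le m^2$, there are $m$ points and $n$ non-vertical hyperplanes in $\R^D$ whose incidence graph contains no $K_{2,2}$ and has $\Omega(m^{\frac{2D-2}{2D-1}}n^{\frac D{2D-1}})$ edges. For $m=n$, this is $\Omega(n^{\alpha(D)})$.
\end{theorem}
\begin{proof}
Let $r$ be a positive integer and let $p\ge r^{D-1}$ be a prime. Put $X=\{0,\dots,r-1\}^{D-1}$. For $x\in X$, let $[x]=\sum_ix_ir^{i-1}$ be the integer with base-$r$ digits $x$. These integers are distinct modulo $p$. For $\lambda\in\{0,\dots,p-1\}$, let
\[
a_\lambda=(\lambda,\ \lambda r\bmod p,\ \dots,\ \lambda r^{D-2}\bmod p)\in\{0,\dots,p-1\}^{D-1}.
\]
For every $x\in X$ we have
\begin{equation}\label{eq:digits}
a_\lambda\cdot x\equiv\lambda[x]\pmod p\qquad\text{and}\qquad0\le a_\lambda\cdot x<Drp.
\end{equation}
Take all points $(x,z)$ with $x\in X$ and $z\in\{0,\dots,2Drp-1\}$, and all hyperplanes
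\[
h_{\lambda,b}=\{(x,z)\in\R^{D-1}\times\R:\ z=a_\lambda\cdot x+b\}
\]
with $\lambda\in\{0,\dots,p-1\}$ and $b\in\{0,\dots,Drp-1\}$. There are $2Dr^Dp$ points and $Drp^2$ hyperplanes. By \eqref{eq:digits}, each hyperplane contains exactly one of the points for each $x\in X$. Hence there are $Dr^Dp^2$ incidences.

Suppose that two distinct points $(x,z)$ and $(x',z')$ lie on $h_{\lambda,b}$. Then $x\ne x'$, and \eqref{eq:digits} gives
\[
z-z'\equiv\lambda\,([x]-[x'])\pmod p.
\]
Since $[x]-[x']$ is invertible modulo $p$, the two points determine $\lambda$. They then determine $b=z-a_\lambda\cdot x$. So the incidence graph contains no $K_{2,2}$.

It remains to choose $r$ and $p$. Let $r_0=(m^2/n)^{1/(2D-1)}$ and $p_0=(n^D/m)^{1/(2D-1)}$. Then
\[
r_0\ge1,\qquad r_0^Dp_0=m,\qquad r_0p_0^2=n,\qquad p_0/r_0^{D-1}=n/m\ge1.
\]
Take $r=\down{r_0}$ and, by Bertrand's postulate, a prime $p\in[p_0,2p_0]$. We get at most $4Dm$ points, at most $4Dn$ hyperplanes, and at least $2^{-D}r_0^Dp_0^2=2^{-D}m^{\frac{2D-2}{2D-1}}n^{\frac D{2D-1}}$ incidences. Keeping only the $m$ points of largest degree, and then the $n$ hyperplanes of largest degree, loses a factor of at most $(4D)^2$. If there are too few points or hyperplanes, add isolated ones.
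\end{proof}

\begin{remark}
In a $K_{2,t}$-free graph, each pair of a relay serves at most $2(t-1)$ edges, so $|E|\le2(t-1)\sigma(G)$. Fix $D,t\ge2$, and let $m\le n\le m^2$. By Lemma~\ref{lem:split} and Theorems~\ref{thm:semialg} and~\ref{thm:construction}, the maximum number of edges of a $K_{2,t}$-free semi-algebraic graph of dimension $D$ with $|U|=m$ and $|V|=n$ is $\Theta(m^{\frac{2D-2}{2D-1}}n^{\frac D{2D-1}})$.
\end{remark}

Next we realize point-hyperplane incidence graphs with other objects. Parts (b) and (c) below extend \cite[Lemma~5.3(c)]{BCHST}. Part (d) refines the squaring argument of~\cite{Eri,CHP} by using the classical fact that the Veronese variety lies on a sphere.

\begin{lemma}\label{lem:realize}
Let $G$ be the incidence graph of finitely many points and non-vertical hyperplanes in $\R^D$, where $D\ge2$. In each case below, $G$ is the bipartite intersection graph between a red and a blue family of the given objects.
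\begin{enumerate}
\item[(a)] Simplices in $\R^{2k+1}$, for any $k$ with $2k+1\ge D$, such that simplices of the same color are disjoint. They can be chosen $k$-dimensional or full-dimensional.
\item[(b)] Fat convex bodies of constant description complexity in $\R^{D+1}$, such that any two bodies of the same color meet.
\item[(c)] Congruent regular simplices in $\R^{D+1}$.
\item[(d)] Congruent balls in $\R^N$, or balls in $\R^{N-1}$, where $N=D(D+3)/2$.
\end{enumerate}
In (a) and (b), the whole family has parameter $D$.
\end{lemma}
\begin{proof}
(a) Write the points as $(x,z)$ and the hyperplanes as $z=a\cdot x+b$. After padding with zeros, $x,a\in\R^{2k}$. For an invertible matrix $M$, write $Mx=(x',x'')$ and $(M^{-1})^{\mathsf T}a=(a',a'')$, with all four parts in $\R^k$. Then $a\cdot x=a'\cdot x'+a''\cdot x''$. Choose $M$ generically, so that distinct vectors $x$ have distinct parts $x'$, and distinct vectors $a$ have distinct parts $a''$. Represent the point $(x,z)$ and the hyperplane $(a,b)$, respectively, by the $k$-flats
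\[
\{(x',\ \eta,\ z-x''\cdot\eta):\eta\in\R^k\}
\qquad\text{and}\qquad
\{(\xi,\ a'',\ b+a'\cdot\xi):\xi\in\R^k\}.
\]
A common point must have $\xi=x'$ and $\eta=a''$. It exists if and only if $z-x''\cdot a''=b+a'\cdot x'$, that is, $z=a\cdot x+b$. Two red flats with different $x$ differ in their first $k$ coordinates. Two with the same $x$ are distinct translates in the last coordinate direction. So the red flats are pairwise disjoint, and so, by symmetry, are the blue ones. In each flat, choose a $k$-simplex that contains its finitely many intersection points with the other flats. These simplices are compact, so they can be thickened slightly without creating new intersections.

(b) Identify $\R^D$ with $\R^D\times\{0\}$. Let $B\subset\R^D$ be a ball about the origin that contains all the points and meets all the hyperplanes, and let $L$ be its radius. Let $B^+,B^-\subset\R^{D+1}$ be the balls of radius $L$ centered at $(0,2L)$ and $(0,-2L)$. Represent a point $q$ by $\conv(B^+\cup\{q\})$ and a hyperplane $h$ by $\conv(B^-\cup(h\cap B))$. The two bodies lie on opposite sides of $\R^D$ and meet it in $q$ and in $h\cap B$. So they intersect if and only if $q\in h$. Every body contains a ball of radius $L$ and has diameter at most $6L$, so the family is fat.

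(c) Every proper face of a simplex is its intersection with some supporting hyperplane. For each point $q$, place a copy of a large regular simplex above $\R^D$, meeting $\R^D$ only in a vertex at $q$. For each hyperplane $h$, place a copy below $\R^D$, meeting $\R^D$ only in a $(D-1)$-face that lies in $h$ and contains $h\cap B$.

(d) In homogeneous coordinates, points and hyperplanes become unit vectors $x,y\in\R^{D+1}$, and incidence means $x\cdot y=0$. The traceless symmetric $(D+1)\times(D+1)$ matrices form a Euclidean space of dimension $N$ under the trace inner product. The map $\phi(x)=\sqrt{\frac{D+1}D}\,\big(xx^{\mathsf T}-\frac1{D+1}I\big)$ takes values in this space and satisfies
\[
\langle\phi(x),\phi(y)\rangle=\frac{(D+1)(x\cdot y)^2-1}D.
\]
In particular, $\phi(x)$ is a unit vector. Use red centers $\phi(x)$ and blue centers $-\phi(y)$. The angle between a red and a blue center is at least $\theta=\arccos(1/D)$, with equality exactly for incident pairs. Closed balls of radius $\sin(\theta/2)$ about the centers therefore realize $G$ in $\R^N$.

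Likewise, closed caps of angular radius $\theta/2$ realize $G$ on the unit sphere. The union of the red caps and the union of the blue caps are closed sets with finitely many common points. They cannot cover the sphere, because the sphere minus a finite set is connected. Stereographic projection from an uncovered point maps the caps to balls in $\R^{N-1}$.

For the last claim, assign to each object in (a) or (b) its vector $(x,z)$ or $(a,b)$ in $\R^D$, and fix an object $v$. An object $u$ of the other color meets $v$ if and only if the vector of $u$ lies on a hyperplane determined by $v$. An object of the same color always meets $v$ in (b), and meets $v$ in (a) exactly when the two vectors are equal. One more predicate compares the colors.
\end{proof}

\begin{theorem}\label{thm:lower}
In each of the following cases, there are $n$ objects whose intersection graph has no smaller spanner than stated.
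\begin{enumerate}
\item[(i)] With 3 hops: $\Omega(n^{\alpha(d)})$ edges, for simplices in $\R^d$ with $d\ge3$ odd. In particular, $\Omega(n^{7/5})$ edges for segments or tetrahedra in $\R^3$.
\item[(ii)] With 3 hops for objects with parameter $D\ge2$ in $\R^{D+1}$, and with 2 hops for fat objects with parameter $D\ge2$ in $\R^{D+1}$: $\Omega(n^{\alpha(D)})$ edges.
\item[(iii)] With 2 hops: $\Omega(n^{\alpha(d-1)})$ edges, for congruent regular simplices in $\R^d$ with $d\ge3$.
\item[(iv)] With 2 hops: $\Omega(n^{\alpha(D)})$ edges, for balls in $\R^d$ with $D\ge2$ and $d\ge D(D+3)/2-1$. If the latter inequality is strict, the balls can be congruent.
\item[(v)] With 2 hops: $\Omega(n^{3/2})$ edges, for fat convex bodies in $\R^d$ with $d\ge2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i)--(iv), take $\down{n/2}$ points and $\down{n/2}$ hyperplanes from Theorem~\ref{thm:construction}, realize their incidence graph by Lemma~\ref{lem:realize}, and apply Lemma~\ref{lem:criteria}. For (i), use part~(a) with $D=d$. For (ii), use part~(a) with $k=\down{D/2}$, and part~(b). For (iii), use part~(c) with $D=d-1$. For (iv), use part~(d).

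For (v), take a finite projective plane of order $\Theta(\sqrt n)$ with at most $n/2$ points, and place its points at distinct positions on the unit sphere $S\subset\R^d$. Represent a point $q$ by the unit ball that touches $S$ from the outside at $q$. Represent a line by the convex hull of its points and the ball of radius $1/2$ about the origin. This body lies in the unit ball and meets $S$ only in the points of the line. So the red-blue edges form the incidence graph of the plane, which is $K_{2,2}$-free and has $\Omega(n^{3/2})$ edges. Apply Lemma~\ref{lem:criteria}.
\end{proof}

The lower bound in Theorem~\ref{thm:main}(i) follows from Theorem~\ref{thm:construction} and Lemma~\ref{lem:criteria}. The other two lower bounds are Theorem~\ref{thm:lower}(ii). They extend to $d>D+1$: embed the simplices in $\R^d$, and use $d$-dimensional balls $B^\pm$ in Lemma~\ref{lem:realize}(b). This completes the proof of Theorem~\ref{thm:main}.

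\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:main} is tight for the class of all families with parameter $D$, but particular families may have sparser spanners. We have not resolved the following cases.

\begin{enumerate}
\item The worst-case size of 3-hop spanners for tetrahedra in $\R^3$ lies between $\Omega(n^{7/5})$ and $O(n^{10/7})$. What is the exponent? More generally, is it $\alpha(d)$ for simplices in every odd dimension $d\ge3$?

\item The exponent for 2-hop spanners of balls in $\R^d$ lies between $\frac32-O(1/\sqrt d)$ and $\frac32-\Omega(1/d)$. Which is closer to the truth? For $d=3$, Corollary~\ref{cor:balls} gives $O(n^{4/3})$, but not the bound $o(n^{4/3})$ asked for in~\cite{BCHST}.

\item In our lower bounds for objects of constant complexity, the ambient dimension grows with $D$. For fixed $d\ge3$, do such objects admit an exponent below $3/2$ that depends only on $d$? By Theorem~\ref{thm:lower}(v), the implied constant would have to depend on the complexity.
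\end{enumerate}

\end{document}
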